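\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{ques}{Question}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathbb U}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Minimal Tjurina number of reduced germs]{The minimal Tjurina number of reduced plane curve germs in characteristic different from two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the minimal Tjurina number of every equisingularity class of reduced plane curve germs over an algebraically closed field of characteristic $p\neq2$. It involves the multiplicities of a resolution and the corank modulo $p$ of an intersection matrix. For $p=2$ it is a lower bound, which need not be attained. We deduce the inequality $\mu-\tau\le(\sqrt\mu-1)^2/4$, which adds the optimal second order term to the Dimca--Greuel bound.
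\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge0$. Let $C$ be a reduced plane curve germ with equation $f\in k[[x,y]]$, with $r$ branches and delta invariant $\delta$. Its Tjurina and Milnor numbers are
\[\tau:=\dim_k\frac{k[[x,y]]}{(f,f_x,f_y)},\qquad \mu:=2\delta-r+1.\]
For $p=0$, $\mu$ is the colength of $(f_x,f_y)$. The number $\mu$ is constant on the equisingularity class of $C$, while $\tau$ varies. We write $\tau_{min}$ for its least value on the class.

For complex branches, $\tau_{min}$ was computed by Alberich-Carrami\~nana, Almir\'on, Blanco and Melle-Hern\'andez \cite{AABM}, and independently by Genzmer and Hernandes \cite{GH}. Both papers build on \cite{G1}. The formula of \cite{AABM} can be written as
\begin{equation}\label{old}
\tau_{min}=\sum_q\left(\binom{a_q}2+\Big\lfloor\frac{a_q^2}4\Big\rfloor\right),
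\end{equation}
where $q$ runs over the centres of an embedded resolution and $a_q+1$ is the multiplicity of the reduced total transform at $q$.

For reducible complex germs, Genzmer \cite{G2} has an algorithm for the generic dimension of the moduli space, and hence for $\tau_{min}$. A closed formula is asked for in \cite{AH}. All of this work is in characteristic zero. In positive characteristic \eqref{old} is false: we shall see that for each odd $p$ its error is unbounded.

\begin{ques}\label{q}
What is $\tau_{min}$ for an arbitrary class of reduced germs over $k$?
\end{ques}

Our main result, Theorem \ref{main}, answers Question \ref{q} for all $p\ne2$, however small $p$ is compared with the multiplicity. It states that
\[\tau_{min}=\max\Big\{\#\operatorname{Sing}D_S+\sum_q\Big(\binom{a_q}2+b_q(a_q-b_q)-1\Big)+\corank_kY\Big\}.\]
Here $D_S$ is the reduced total transform with a set $S$ of exceptional curves omitted, the $a_q$ now depend on $S$, and the $b_q$ are integers. The curve $Y$ is a union of exceptional connected components of $D_S$ on which the $b_q$ satisfy the proximity equalities. For $p=2$ the maximum is still a lower bound, but equality fails for the cusp, and we do not determine $\tau_{min}$ in that case.

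The formula \eqref{old} was used in \cite{AABM} to prove for branches the inequality $\mu/\tau<4/3$ proposed by Dimca and Greuel \cite{DG}. Almir\'on \cite{Al} proved it for all complex germs. Ma and Zuo \cite{MZ} found the sharp constant in every dimension, and a version in positive characteristic with the multiplicity of the Tjurina ideal in place of $\mu$. In Corollary \ref{ineq} we show that
\[4\tau\ge3\mu+2\sqrt\mu-1\]
for all singular reduced plane germs in every characteristic. The coefficient of $\sqrt\mu$ cannot be increased.

Several ideas come from earlier work. The choice of keeping or omitting each exceptional curve is Genzmer's dicriticity \cite{G2}. The level defined below is a normalization of the index used in \cite{GH}. The intersection matrix modulo $p$ enters through the residue sequence, as in Graf's work on extending logarithmic forms \cite{Gr}. The main new step is to decide when a Camacho--Sad index \cite{CS} attached to a generic curve is independent of the parameters of the curve.

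\section{Preliminaries}\label{prel}

In this section $p$ is arbitrary. Germs are reduced, and they are equisingular if they have the same Enriques diagram. Let $\pi:X\to\operatorname{Spec}k[[x,y]]$ be the blow-up of a finite set $\K$ of points of $C$ equal or infinitely near to the origin $o$. Let $e_q$ be the multiplicity of the strict transform $\widetilde C$ at $q$, and write $q'\to q$ if $q'$ is proximate to $q$. Let $E_q$ and $E_q^*$ be the strict and total transforms of the exceptional curve of $q$. For $S\subseteq\K$ put
\[D_S:=\widetilde C+\sum_{q\notin S}E_q=\pi^*C-\sum_qa_qE_q^*,\qquad a_q=e_q-\mathbf 1_{q\notin S}+\#\{q'\notin S: q\to q'\}.\]

For a reduced divisor $D$ on a smooth surface, let $\tau(D)$ be the sum of its Tjurina numbers. The sheaf $\Der(-\log D)$ of vector fields tangent to $D$ is locally free with determinant $\OO(-K-D)$, see \cite{Sa}. This holds for all $p$, since the sheaf is reflexive and $D$ is generically smooth. Its dual is $\Omega^1(\log D)$. We put $M:=\Der(-\log C)$ and $\omega:=dx\wedge dy$, so that $\Omega^1(\log C)=\{\iota_v\omega/f: v\in M\}$.

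For $b\in\mathbb Z^\K$ let $G:=\sum b_qE_q^*$, $\F:=\Omega^1(\log D_S)(G)$ and
\[w(\F):=\dim\big(\Omega^1(\log C)/H^0(\F)\big)+h^1(\F).\]

\begin{proposition}\label{euler}
$\tau(C)=\tau(D_S)+\sum_{q\in\K}\big(\binom{a_q}2+b_q(a_q-b_q)-1\big)+w(\F)$.
\end{proposition}

\begin{proof}
A germ with $\tau<\infty$ is finitely determined \cite{BGM}, so we may compute with a reduced projective plane curve. The cokernel of $T_X\to\OO_D(D)$ has length $\tau(D)$. Hence $\Omega^1(\log D)$ has $c_1=K+D$ and $c_2=c_2(X)+D(K+D)-\tau(D)$. By Riemann--Roch,
\[\chi\big(\Omega^1(\log D)(G)\big)=2-c_2(X)-\tfrac12D(K+D)+G(D+G)+\tau(D).\]
Apply this to $\F$ on $X$ and to $\Omega^1(\log C)$ on the plane. By the Leray spectral sequence the difference is $-w(\F)$.
\end{proof}

We call $\K$ a \emph{resolution} if $D_\emptyset$ has simple normal crossings. It may be empty if $C$ is smooth or a node. A \emph{weighting} of a resolution is a triple $(S,b,Y)$, where $Y$ is a possibly empty union of connected components of $D_S$ containing only exceptional curves, and
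\begin{equation}\label{prox}
b_q=\sum_{q'\to q}b_{q'}\qquad\text{whenever }E_q\subseteq Y.
\end{equation}
Let $\corank_kY$ be the corank over $k$ of the intersection matrix of the irreducible components of $Y$. The \emph{value} of the weighting is
\begin{equation}\label{value}
\#\operatorname{Sing}D_S+\sum_{q\in\K}\Big(\binom{a_q}2+b_q(a_q-b_q)-1\Big)+\corank_kY.
\end{equation}

\begin{proposition}\label{lower}
The value of a weighting is at most $\tau(C)$. If it equals $\tau(C)$, then $H^0(\F)=\Omega^1(\log C)$.
\end{proposition}

\begin{proof}
By \eqref{prox}, $\OO(G)$ has degree zero on each curve of $Y$. Since $Y$ is a forest of rational curves, $\F|_Y\cong\Omega^1(\log Y)|_Y$. Consider the residue sequence
\[0\to\bigoplus_{E_q\subseteq Y}\Omega^1_{E_q}\to\Omega^1(\log Y)|_Y\to\bigoplus_{E_q\subseteq Y}\OO_{E_q}\to0.\]
Its connecting map sends $1_{E_q}$ to the Chern classes of the restrictions of $\OO(E_q)$, so it is the intersection matrix up to sign. Thus $h^1(\F)\ge h^1(\F|_Y)=\corank_kY$. Now use Proposition \ref{euler}.
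\end{proof}

Let $L=\{y=0\}$ be a smooth branch of $C$ and put $m_L:=(C-L)\cdot L$. Restricting the coefficients of the fields $v=A\partial_x+By\partial_y\in M$ to $L$ gives a lattice $M|_L$ of colength $m_L$ in $k[[x]]\partial_x\oplus k[[x]]y\partial_y$. The \emph{slope} of $v$ is the form $\sigma_L(v):=(B/A)|_L\,dx$. Up to a power of $x$, any lattice $\Lambda$ has a basis
\[\partial_x+\alpha(x)\,y\partial_y,\qquad x^{-\ell}y\partial_y.\]
We call $\ell$ its \emph{level}, and $\alpha\,dx$ modulo $x^{-\ell}k[[x]]dx$ its \emph{centre}. If $\ell\le0$, the residue of the centre is the \emph{index} of $\Lambda$. Multiplying $y$ by a unit $u$ adds $\dlog u|_L$ to slopes and centres, so level and index are intrinsic. The level of $M|_L$ has the parity of $m_L$.

A \emph{direction} is a line in $\Lambda/x\Lambda$. For $\Lambda=M|_L$ this space is the fibre of $M$ at $o$. The \emph{modification} of $\Lambda$ along a direction is the preimage of that line. The direction of $x^{-\ell}y\partial_y$ is called \emph{$L$-vertical}, and its modification has level $\ell+1$. The other modifications have level $\ell-1$ and centres $(\alpha+cx^{-\ell})dx$, one for each $c\in k$. In particular, at most one modification has level $0$ and a prescribed index.

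\begin{lemma}\label{two}
If $C=L$, or if $C-L$ has a weighting of value $\tau(C-L)$, then $M|_L$ has level at most $2$.
\end{lemma}

\begin{proof}
If $C=L$ the level is $0$. Otherwise let $g$ be an equation of $C-L$, and let $(S,b,Y)$ be the weighting. Replace $G$ by $G':=\sum a_qE_q^*-G+Y$. For $E_q\subseteq Y$ we have $G\cdot E_q=0$ and $D_S\cdot E_q=Y\cdot E_q$. It follows that $G'$ gives another weighting with the same value. By Proposition \ref{lower}, each $\beta\in\Omega^1(\log(C-L))$ is a section of both $\Omega^1(\log D_S)(G)$ and $\Omega^1(\log D_S)(G')$. So $g\beta^2$ is a section of $(\Sym^2\Omega^1(\log D_S))(Y-D_S)$, and its pull-back to $L$ has at most a double pole.

Let $v\in M$ restrict to the basis vector $x^{(m_L-\ell)/2}y\partial_y$ of $M|_L$. Then $v/y$ is regular and tangent to $C-L$. For $\beta=\iota_{v/y}\omega/g$, the form $g\beta^2$ has order $-\ell$ on $L$.
\end{proof}

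\section{The generic curve and its first blow-up}\label{gen}

In this section and the next, $p\neq2$. Coordinates at $o$ induce coordinates at all infinitely near points, by the substitutions $(x,y)=(x_q,x_q(y_q+c_q))$ or $(x,y)=(x_qy_q,x_q)$. A germ in a given class is determined by the positions $c_q$ of its infinitely many free points. These are subject only to finitely many inequalities, and the branches have parametrizations whose coefficients are polynomials in the $c_q$; compare \cite{Cam}. So the germs of the class, with numbered branches, are the points of an irreducible $k$-scheme $\mathcal P$. The connected group of formal coordinate changes acts on $\mathcal P$.

Fix an algebraically closed field $\UU$ of uncountable transcendence degree over $k$. A germ over $\UU$ is \emph{generic} if it lies in every nonempty invariant open subset of $\mathcal P$. We use three facts.
\begin{itemize}
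\item After a coordinate change with new indeterminate coefficients, the closure of a generic germ in $\mathcal P$ is invariant, so its $c_q$ are algebraically independent. Hence two generic germs of a class differ by a coordinate change and a $k$-automorphism of $\UU$. We may therefore replace one by another.
\item A germ which specializes to a generic germ is generic. So is the generic member of an irreducible $k$-family containing all germs of the class up to isomorphism.
\item Let $C$ be generic. Then $C-L$ is generic for each smooth branch $L$. After blowing up $o$, with exceptional curve $E$, the germs of $\widetilde C$ and $\widetilde C+E$ are generic. Indeed, every germ of these classes arises in this way up to isomorphism.
\end{itemize}

A direction of $M$ is \emph{rigid} if, whenever the branches of $C$ are defined in some coordinates over an algebraically closed field $F$ with $k\subseteq F\subseteq\UU$, so is the direction. Otherwise it is \emph{movable}. Vertical directions are rigid. So is a direction whose modification along a smooth branch has level $0$ and index in $k$.

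Let $C$ be generic of multiplicity $m$, and blow up $o$. Put $Q:=\widetilde C\cap E$. We use local coordinates $(x,t)$ with $E=\{x=0\}$. For $\kappa\in\{0,1\}$ set
\[C_0:=\widetilde C+E,\qquad C_1:=\widetilde C,\qquad V_\kappa:=\Der(-\log C_\kappa),\qquad a:=m-1+\kappa.\]
Rigidity of a direction of $V_\kappa$ at $q\in Q$ always refers to the germ of $C_0$.

The bundle $\Der(-\log E)|_E$ is an extension of $T_E$ by $\OO_E\,x\partial_x$, and $T_X|_E$ is an extension of $\OO_E(E)$ by $T_E$. They contain $V_0|_E$ and $V_1|_E$ respectively, with equality outside $Q$. Any rank two subsheaf $W$ of either bundle inherits a sequence $0\to W'\to W\to W''\to0$. Put $\eta(W):=\deg W'-\deg W''$. The \emph{gap} of $W\cong\OO(i)\oplus\OO(i')$ is $|i-i'|$. If $|\eta(W)|\le1$, the gap is $|\eta(W)|$.

Let $\ell_q$ be the level of $V_0$ along $E$ at $q\in Q$, and let $N:=\sum\ell_q$. In the chain $V_1(-E)\subset V_0\subset V_1$, the two quotients are the bundles $W''$ of $V_0|_E$ and $V_1|_E$. Hence
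\[\eta(V_0|_E)=N-2,\qquad\eta(V_1|_E)=3-N.\]
Call the fibre of $W'$ at $q$ the $E$-vertical direction. A modification at $q$ raises $\eta$ by one if its direction is $E$-vertical, and lowers $\eta$ by one otherwise. If $L$ is a smooth branch of $C$ through $q$, the modification of $V_\kappa|_L$ along the $E$-vertical direction is $V_{1-\kappa}|_L$, up to a power of $x$.

\emph{From now on $\kappa$ is the unique value with $\eta(V_\kappa|_E)\le0$, and $V:=V_\kappa$.}

\begin{proposition}\label{split}
Let $W$ be obtained from $V|_E$ by modifications along rigid directions at distinct points of $Q$, possibly none. Suppose that $\eta(W)\le1$ and that $W$ has gap at least $2$. Then $\kappa=0$ and the gap is $2$. Moreover, the lattices of $W$ at the points of $Q$ all have level $0$, and their indices lie in $k$ and add up to $-1$.
\end{proposition}

\begin{proof}
Start from a germ with algebraically independent positions. Let $F$ be the algebraic closure of the field they generate over $k$, and define $F_q$ likewise from the points after $q\in Q$. Move the branches through $q=(0,0)$ by
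\[(x,t)\mapsto(u_q(t)x,t)\quad\text{if }\kappa=0,\qquad(x,t)\mapsto(x,t+u_q(t)x)\quad\text{if }\kappa=1,\]
where the coefficients of all the series $u_q$ are algebraically independent over $F$. Blowing down gives the \emph{reglued germ}. It specializes to the original one, so we may assume that it is $C$. By rigidity, the lattice of $W$ at $q$ is the transform of a lattice defined over $F_q$. Having gap at most $1$ is an open condition, so the gap is at least $2$ for every choice of the $u_q$. Also $\eta(W)\le-2$.

Let $\kappa=1$. The substitution replaces $\partial_x$ by $\partial_x+u_q\partial_t$. Since $\mathcal Hom(\OO_E(E),T_E)=\OO(3)$ has no $H^1$, every class in $H^1(\mathcal Hom(W'',W'))$ is represented by a collection $(u_q)$. So $W$ can be made a general extension, of gap at most $1$. This is a contradiction.

Let $\kappa=0$. The substitution adds $\dlog u_q$ to the centre at $q$. If $\eta(W)$ is odd, modify $W$ vertically at one more point, which gets level $1$. The gap, which was odd, remains at least $2$. We may thus assume $\eta(W)=-2n$ with $n\ge1$. We will show that all levels $\ell'_q$ of $W$ vanish, which also excludes the odd case.

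The extension class of $W$ lies in $H^1(\Omega_E^1(\sum\ell'_qq))$. It is a linear form on $H:=H^0(\OO(-\sum\ell'_qq))$. Write $H=\varphi\cdot U\cdot U$, where $\varphi$ is a rational function and $U$ is the space of sections of a divisor of degree $n-1$. The class induces a symmetric form $\beta$ on $U$. This is the connecting map of the twist of $W$ of degree $-2$, so the gap is $2\corank\beta$. Choose the $u_q$ so that $\beta$ has maximal rank.

Take general points $z,z'\in E$, and multiply all $u_q$ by a rational function with divisor $\pm(z-z')$. By the residue theorem this adds to $\beta$ the form
\[\epsilon\big(\varphi(z)\,\mathrm{ev}_z^{\otimes2}-\varphi(z')\,\mathrm{ev}_{z'}^{\otimes2}\big),\]
with either sign $\epsilon=\pm1$. If $\corank\beta\ge2$, the rank increases. So the corank is $1$. Rescaling $U$ and $\varphi$, we may assume that the kernel is spanned by the function $1$. Let $\bar\beta$ be the induced form on $U/\UU$. The determinant of the perturbed form is $\det\bar\beta$ times
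\[\epsilon\big(\varphi(z)-\varphi(z')\big)-\varphi(z)\varphi(z')\,\bar\beta^{-1}(\mathrm{ev}_z-\mathrm{ev}_{z'},\mathrm{ev}_z-\mathrm{ev}_{z'}).\]
This vanishes for both signs. As $p\ne2$, $\varphi$ is constant and all vectors $\mathrm{ev}_z-\mathrm{ev}_{z'}$ are isotropic. For fixed $z'$ these vectors span $(U/\UU)^*$, and they are mutually orthogonal because their differences are isotropic. Hence $U=\UU$. So $n=1$, $H$ consists of the constants, and all $\ell'_q$ vanish.

Let $\rho_q\in F_q$ be the indices. The rational splitting $\partial_t$ in the chart $y=xt$ has a slope of residue $-1$ at infinity. So the extension class in $H^1(\Omega^1_E)$ is $\pm(1+\sum\rho_q)$, and it must vanish. The fields $F_q$ are algebraically independent over $k$, so each $\rho_q$ lies in $k$.
\end{proof}

In particular the gap $d$ of $V|_E$ is at most $2$. Since $H^1(\mathcal End(V|_E)(i))=0$ for $i\ge1$, the splitting of $V|_E$ extends to $V$. So $M$ has a basis $v_1,v_2$ such that
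\[\tilde v_1:=x^{-s}v_1,\qquad\tilde v_2:=x^{-s-d}v_2,\qquad 2s+d=a-1,\]
is a local basis of $V$ along $E$. A summand $\OO(iE)$ of $\F$ contributes $i(i-1)/2$ to $w(\F)$. So Proposition \ref{euler} with $b=0$ gives
\begin{equation}\label{step}
\tau(C)=\tau(C_\kappa)+\binom a2+\frac{a^2+d^2-1}4-1.
\end{equation}
The same formula holds for $V_{1-\kappa}$, with its own $a$ and $d$, if its gap is at most $2$.

If $d\ge1$, we call the direction of $v_2$ \emph{backward}. It is intrinsic, hence rigid. All other directions, and all directions if $d=0$, are \emph{forward}. Any field $v$ with forward direction can serve as $v_1$, and we then write $\tilde v=\tilde v_1$. We record three consequences.
\begin{enumerate}
\item[(P1)] Let $L$ be a smooth branch through $q\in Q$, and let $\Lambda_i:=\langle\tilde v_1,x^i\tilde v_2\rangle|_L$. Up to powers of $x$, $V|_L=\Lambda_0$ and $M|_L=\Lambda_d$. The modifications of $M|_L$ along $v_1$ and along the backward direction are $\Lambda_{d+1}$ and $\Lambda_{d-1}$. Passing from $y$ to $t=y/x$ preserves levels and lowers indices by $1$. If $\tilde v_1$ is movable at $q$, the level of $\Lambda_i$ is that of $\Lambda_0$ minus $i$.
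\item[(P2)] Let $d\ge1$ and let $\tilde v_1$ be rigid at $q\in Q$. The modification of $V|_E$ along it has gap $d+1$, so Proposition \ref{split} applies to this modification. Thus $\kappa=0$, $d=1$, $\ell_q=\pm1$, and $\ell_{q'}=0$ for $q'\ne q$. In particular $\tilde v_1$ is movable at every $q'\neq q$.
\item[(P3)] If $d=0$ and $v$ is movable, then $\tilde v$ is movable at every point of $Q$.
\end{enumerate}

\section{The constant indices of the generic curve}

A \emph{marking} of a generic germ $C$ is one of the following.
\begin{itemize}
\item Type 1: a smooth branch $L$ such that $M|_L$ has level $0$ and index $\rho_L\in k$.
\item Type 2: two transversal smooth branches and a direction $\lambda$ such that, for each of the two branches $L$, the modification of $M|_L$ along $\lambda$ has level $0$ and index $\rho_L\in k$.
\end{itemize}
Thus $m_L$ is even in type 1 and odd in type 2. This section proves the following.

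\begin{proposition}\label{key}
Let $C$ be marked. Assume that at each infinitely near point $q\ne o$ of a marked branch $L$, the strict transform and the reduced total transform of $C$ have level at most $2$ along $L$. Then $d\le1$. If the marking has type 2 and $d=1$, then $\lambda$ is backward.
\end{proposition}

We may assume that the marked branches are coordinate axes, and that the positions of the free points not on them are algebraically independent. Let $K$ be the field these positions generate over $k$. Choose $v\in M$ over $K$, general in type 1 and general with direction $\lambda$ in type 2. Then $\sigma_L(v)$ has residue $\rho_L$. Let $g$ be the product of the equations of the marked branches, let $u\in K[[x,y]]$ be a unit, and put
\[\theta:=h\,(\iota_v\omega)^2,\qquad h:=\frac u{fg}.\]
Along a marked branch $L=\{y=0\}$, this symmetric form has leading term $h_L\,(dy/y-\sigma_L(v))^2$. The coefficient of $\partial_x$ in $v|_L$ has order $\lceil m_L/2\rceil$, so $h_L$ is a unit. We choose $u$ so that each $h_L$ is constant along $L$.

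For an exceptional curve $E=\{x=0\}$, let $j(E)$ be the pole order of $\theta$ as a section of $\Sym^2\Omega^1(\log E)$. We call $E$ \emph{invariant} if it is invariant under the foliation defined by $v$. If $E$ is invariant and $j(E)=1$, the leading term of $\theta$ is $x^{-1}h_0(t)(dx/x-\sigma)^2$, where $\sigma$ is the slope of the foliation along $E$. If moreover $\sigma=\dlog h_0$, we call $E$ \emph{resonant}. This does not depend on the coordinates.

\begin{lemma}\label{res}
Let $E_1,E_2,\dots$ be obtained by blowing up the successive points of a marked branch. Suppose that $i=1$ or $j(E_{i-1})=1$.
\begin{enumerate}
\item[(a)] If $E_i$ is not invariant, then $j(E_i)\ne2$.
\item[(b)] If $E_i$ is invariant and $j(E_i)=1$, then $E_i$ is resonant.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), suppose that $j(E_i)=2$. We work on the surface where $E_i^2=-1$. At a point $z\in E_i$ take the induced coordinates $(x,t)$. If a marked branch or $E_{i-1}$ passes through $z$, it is $\{t=0\}$. Put
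\[\xi:=t^\nu x^2\partial_t\ \text{ in (a)},\qquad\xi:=t^\nu x^2\partial_x\ \text{ in (b)},\qquad\nu\ge0.\]
In (a) we require $\nu\ge1$ on a marked branch and $\nu\ge3$ on $E_{i-1}$. In (b) we require $\nu\ge2$ on $E_{i-1}$. The $2$-form
\[R:=h\,\omega(v,[\xi,v])\,\omega\]
depends only on $\theta$ and $\xi$. Near $z$ it has at most simple poles along $E_i$ and the branches of $C$, and no other poles.

For a $2$-form with at most a simple pole along a branch $\gamma$, let $\operatorname{Res}_\gamma$ be the residue of its Poincar\'e residue on the normalization of $\gamma$. If the form has at most simple poles along a reduced germ, these numbers add up to zero \cite[Ch.~IV]{Se}. We claim that $\operatorname{Res}_{E_i}R=0$ at $z$. This is clear if no branch of $C$ passes through $z$.

Otherwise, move the branches through $z$ by $1+\varepsilon\xi$, where $\varepsilon^2=0$. This preserves the exceptional curves and the marked branches. It changes the positions after $z$ to $c_q+\varepsilon\dot c_q$. Let $\partial$ be the $k$-derivation of $K$ which sends these $c_q$ to $\dot c_q$ and kills the other positions. Let it act on power series coefficientwise. By construction, $\partial+\xi$ preserves the ideal of each branch through $z$. The derivation $\partial$ preserves the ideals of the other branches and of the marked ones. So the regular field $\dot v:=[\partial,v]$ is tangent to the latter, and $\dot v+[\xi,v]$ is tangent to the former.

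The form $\Theta:=h\,\omega(v,\dot v)\,\omega$ at $o$ has at most simple poles along $C$. On a marked branch, $\operatorname{Res}_L\Theta=\pm h_L\,\partial\rho_L=0$, because $\rho_L\in k$. On an unmarked branch $\gamma$, $\operatorname{Res}_\gamma\Theta$ equals $-\operatorname{Res}_\gamma R$ if $\gamma$ passes through $z$, and is zero otherwise. So the residues of $R$ on the unmarked branches through $z$ add up to zero. On a marked branch through $z$, write $\xi|_L=\xi_0\partial_x+\xi_1t\partial_t$ and $\sigma_L(v)=\alpha\,dx$. The Poincar\'e residue of $R$ there is $\pm h_L\,d(\alpha\xi_0-\xi_1)$, which is exact. The claim follows.

Now rescale so that $\omega=\frac{dx}x\wedge dt$. In (a) we may take $v=x\partial_x+O(x)\partial_t$, and $\theta$ has leading term $h_0\,dt^2/x^2\neq0$. The Poincar\'e residue of $R$ on $E_i$ is $-2t^\nu h_0\,dt$. By the claim, $h_0\,dt^2/x^2$ has at most simple poles on the marked branches, at most a triple pole on $E_{i-1}$, and no other poles. This makes at most $4$ poles for a section of $(\Omega^1_{E_i})^{\otimes2}(2E_i)$, which has degree $-6$. That is impossible.

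In (b) we may take $v=\partial_t+\alpha(t,x)\,x\partial_x$. The Poincar\'e residue of $R$ on $E_i$ is $h_0\,(d(t^\nu)+t^\nu\sigma)$, which equals $t^\nu(h_0\sigma-dh_0)$ modulo exact forms. So $(h_0\sigma-dh_0)/x$ has at most a double pole on $E_{i-1}$, and no other poles. It is a section of $\Omega^1_{E_i}(E_i)$, of degree $-3$, and therefore vanishes.
\end{proof}

The next two statements will also be used at infinitely near points. They concern any generic germ $f=0$, a forward field $v$, and $\theta=(\iota_v\omega)^2/(fg)$, where $g$ is a unit times a product of powers of equations of branches. If $\tilde v$ is movable at some point of $Q$, then $\tilde v|_E$ does not lie in $W'$. So $E$ is invariant exactly when $\kappa=0$, and $\iota_{\tilde v}\omega$ vanishes to order $2-\kappa$ as a logarithmic form. Hence
\begin{equation}\label{j}
j(E)=\operatorname{mult}g+d+\kappa-2.
\end{equation}

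\begin{lemma}\label{count}
Let $\kappa=0$ and let $E$ be resonant. If $d=1$, at most one $\ell_q$ is negative. If $d=0$ and $v$ is movable, none is.
\end{lemma}

\begin{proof}
By (P2) and (P3), we may assume that $\tilde v$ is movable at all points of $Q$. The zero divisor $\Delta$ of the image of $\tilde v$ in $W''$ then avoids $Q$. Its degree is $(2-N-d)/2$. In an affine chart, $\operatorname{div}h_0-2\Delta$ is supported on $Q$. So the form $\sigma=\dlog h_0$, which represents the centres at all points of $Q$, is defined over the field generated by the points of $Q$ and $\Delta$. If $d=0$, resonance is an algebraic condition on the direction of $v$. It therefore holds for almost all directions, and $\Delta$ moves in a pencil without base points.

These properties pass to the reglued germ from the proof of Proposition \ref{split}. If $d=0$ and $\Delta\neq0$, we can make $\Delta$ contain a general $F$-point. So the centres are defined over a field of transcendence degree over $F$ at most
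\[(1-N)/2\quad\text{if }d=1,\qquad\max(-N/2,0)\quad\text{if }d=0.\]
On the other hand, the centre at a point of level $-\nu<0$ determines $\dlog u_q$ modulo $t^\nu$. Write $u_q=u_0\prod_{i\ge1}(1+u_it^i)$. The coefficient of $t^{i-1}$ in $\dlog u_q$ is $iu_i$ plus a polynomial in $u_1,\dots,u_{i-1}$. As $p\ne2$, at least $(\nu+1)/2$ of the integers $1,\dots,\nu$ are nonzero in $k$. So if $n$ levels are negative, the transcendence degree is at least $\max(n,(n-N)/2)$. Comparing the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Assume that the conclusion fails. We find a marked branch $L$ such that, in the notation of Lemma \ref{res}, the following holds for all $i\ge1$.
\begin{enumerate}
\item[$(*_i)$] $E_i$ is resonant. At $L\cap E_i$, the germ $\widetilde C+E_i$ has level $2$ along $L$ and nonnegative level along $E_i$. The field $v$, divided by a power of the equation of $E_i$, defines a movable direction of this germ.
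\end{enumerate}
This is absurd, since for large $i$ the germ is a node, whose levels are $1$.

We first prove $(*_1)$. In type 1 we have $d=2$, so $\kappa=0$ and all $\ell_q$ vanish. The general field $v$ is forward, and $\tilde v$ is movable by (P2). By (P1), $V|_L$ has level $2$. By \eqref{j} and Lemma \ref{res}(b), $E_1$ is resonant.

Consider type 2. If $d=2$ and $\lambda$ were backward, $\Lambda_1$ would have level $0$ and index in $k$. Then $\tilde v_1$ would be rigid, against (P2). So $\lambda$ is forward and $d\ge1$. By (P2), $\tilde v$ is movable on at least one marked branch $L$. On any such branch $V|_L$ has level $d+1$, so $d=1$. By \eqref{j}, $j(E_1)=1+\kappa$. Lemma \ref{res} shows that $\kappa=0$ and that $E_1$ is resonant. By (P2) and Lemma \ref{count}, we can choose $L$ so that at its point $q$ the field $\tilde v$ is movable and $\ell_q\ge0$.

Now assume $(*_i)$. Apply Section \ref{gen} to the generic germ $\widetilde C+E_i$ at $L\cap E_i$, and let $\kappa,d,V$ refer to this germ. The direction of $v$ is movable, hence forward. Here $g$ is a unit times $tx^2$, where $L=\{t=0\}$ and $E_i=\{x=0\}$. Put $q':=E_{i+1}\cap L$ and $q'':=E_{i+1}\cap E_i$.

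Suppose that $d\ge1$. If $\tilde v$ were movable at $q'$, then $V|_L$ would have level $2+d$. So it is rigid there. By (P2), $d=1$ and $\tilde v$ is movable at $q''$. By (P1), the level $\ell$ of $V$ along $E_i$ at $q''$ is at least $1$. Take coordinates in which the germ at $q''$ is defined over a field $F'\supseteq k$ and the direction of $\tilde v$ is not. In these coordinates, the term of order $-\ell$ of the slope along $E_i$ has a coefficient outside $F'$. But this slope is a logarithmic differential, so it has at most a simple pole, with residue in $k$. This is a contradiction.

Thus $d=0$. So $V|_L$ has level $2$, $\tilde v$ is movable at $q'$, and $j(E_{i+1})=1+\kappa$. Lemma \ref{res} shows that $\kappa=0$ and that $E_{i+1}$ is resonant. Lemma \ref{count} gives $\ell_{q'}\ge0$. This is $(*_{i+1})$.
\end{proof}

\section{The minimal Tjurina number of a class of reduced germs}

We can now prove the formula. Afterwards we compare it with \eqref{old} and apply it to the Dimca--Greuel inequality.

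\begin{theorem}\label{main}
Let $p\ne2$. For any equisingularity class of reduced plane curve germs over $k$ and any resolution $\K$,
\[\tau_{min}=\max_{(S,b,Y)}\Big\{\#\operatorname{Sing}D_S+\sum_{q\in\K}\Big(\binom{a_q}2+b_q(a_q-b_q)-1\Big)+\corank_kY\Big\},\]
where $(S,b,Y)$ runs over the weightings of $\K$. For $p=2$, the maximum is a lower bound for $\tau_{min}$.
\end{theorem}

\begin{proof}
The lower bound is Proposition \ref{lower}. Let $T$ be the maximum. By Nakayama's lemma, $\tau\le T$ holds exactly when the Tjurina algebra modulo $(x,y)^{T+1}$ has dimension at most $T$. This is an open condition on finitely many positions $c_q$. So it suffices to verify it for a generic germ.

For a marked germ, a \emph{marked weighting} is defined like a weighting, with three changes. The union $Y$ of connected components of $D_S$ contains the marked branches, and no other branch. Besides \eqref{prox}, we require $\sum_{q\in\K\cap L}b_q=\lfloor m_L/2\rfloor$ for each marked $L$. In the intersection matrix of $Y$ we put $L^2:=\rho_L-\#(\K\cap L)$. The value is again \eqref{value}. We prove two statements together, by induction on $\#\K$.
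\begin{enumerate}
\item[(A)] A generic germ has a weighting of value at least $\tau$.
\item[(B)] A marked generic germ has a marked weighting of value at least $\tau+1$.
\end{enumerate}

If $\K=\emptyset$, (A) is clear. A smooth germ has index $0$, so its matrix is $(0)$. For a node, $M=\langle x\partial_x,y\partial_y\rangle$. Its markings have type 2, and the product of the two indices is $1$. So the matrix again has corank $1$.

Let $\K\ne\emptyset$. By induction and Lemma \ref{two}, the hypothesis of Proposition \ref{key} holds. Put $o\in S$ exactly when $\kappa=1$. We will mark some of the germs of $C_\kappa$ at the points $q\in Q$, take the weightings given by (A) or (B) at all these points, and choose $b_o$. Let $Y$ be the union of the local curves $Y_q$. We use only two patterns.
\begin{enumerate}
\item[I.] $E$ is marked at no point. The $Y_q$ are disjoint and their coranks add. Define the \emph{gain} to be the number of marked germs.
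\item[II.] $\kappa=0$, $E$ is marked at every point of $Q$ with indices adding up to $-1$, and $b_o=\sum_q\lfloor(\widetilde C\cdot E)_q/2\rfloor$. Then \eqref{prox} holds at $o$, and the local diagonal entries of $E$ add up to $E_o^2$. So the matrix of $Y$ is the sum of the local matrices, which overlap only in that entry. Rank is subadditive, so $\corank Y\ge1+\sum_q(\corank Y_q-1)$. Define the gain to be $1$.
\end{enumerate}
By \eqref{step}, the resulting value is at least
\[\tau(C)+\text{gain}-\text{loss},\qquad\text{loss}:=\frac{(a-2b_o)^2+d^2-1}4.\]

\emph{Statement \textup{(A)}.} If $d\le1$, mark nothing and take $b_o=\lfloor a/2\rfloor$. Gain and loss are $0$. If $d=2$, Proposition \ref{split} marks $E$ with type 1 at every point. We use II with $b_o=(a+1)/2$. Gain and loss are $1$.

\emph{Statement \textup{(B)}, type 1.} Let $L$ pass through $q$. We have $d\le1$. If $d=0$, then $L$ is marked at $q$ with type 1, by (P1). We use I with $b_o=(a-1)/2$. If $d=1$, then $\Lambda_1$ has level $0$ and index in $k$, so $\tilde v_1$ is rigid at $q$. By (P2) and Proposition \ref{split}, its direction marks $L$ and $E$ at $q$ with type 2, and $E$ is marked with type 1 elsewhere. We use II with $b_o=a/2$. In both cases the gain is $1$ and the loss is $0$.

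\emph{Statement \textup{(B)}, type 2.} Let the marked branches pass through $q_1$ and $q_2$. If $d=1$, then $\lambda$ is backward. By (P1), both branches are marked with type 1 at these points. We use I with $b_o=a/2-1$. The gain is $2$ and the loss is $1$.

If $d=0$, then $\lambda$ induces directions at $q_1$ and $q_2$, and these are rigid by (P1). The modification $W$ of $V|_E$ along both has gap $2$. If $\eta(W)\le1$, Proposition \ref{split} gives markings of type 2 at $q_1,q_2$ and of type 1 elsewhere. We use II with $b_o=(a-1)/2$. The gain is $1$ and the loss is $0$. If $\eta(W)>1$, then $\eta(V|_E)=0$ and both directions are $E$-vertical. Then $V_{1-\kappa}|_E$ has gap $1$, and the two branches are marked with type 1 on $C_{1-\kappa}$. We replace $\kappa$ by $1-\kappa$ and argue as for $d=1$.

It remains to check the conditions on a marked branch $L$. Its index and $\#(\K\cap L)$ both drop by $1$ under the blow-up, so $L^2$ is unchanged. Let $m'_L$ be the intersection number of $L$ with the rest of $C_\kappa$. Then $m_L=a-1+m'_L$. The types of the markings give the parities of $m_L$ and $m'_L$, and in each case $b_o=\lfloor m_L/2\rfloor-\lfloor m'_L/2\rfloor$.
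\end{proof}

Exceptional intersection matrices are negative definite, so the corank vanishes for $p=0$. This gives the following comparison.

\begin{corollary}
For a fixed Enriques diagram, $\tau_{min}$ in characteristic $p$ is at least $\tau_{min}$ in characteristic $0$. Equality holds if $p$ is odd and divides no principal minor of the exceptional intersection matrix.
\end{corollary}

For $\K\ne\emptyset$, the weighting with $S=Y=\emptyset$ and $b_q=\lfloor a_q/2\rfloor$ has value
\begin{equation}\label{empty}
r-1+\sum_{q\in\K}\left(\binom{a_q}2+\Big\lfloor\frac{a_q^2}4\Big\rfloor\right).
\end{equation}
For $r=1$ this is \eqref{old}. So the theorem of \cite{AABM} says that this weighting is maximal for complex branches.

\medskip\noindent\textbf{Example.} Let $p$ be odd and $g\ge1$. Consider the branches whose multiplicity sequence is $p^g$, followed by $p+1$ copies of $p^i$ for $i=g-1,\dots,1$, and then by $p$ copies of $1$. For each $e=p^i$ with $i<g$, take the first $p$ points of multiplicity $e$. Give them $b_q=(e+1)/2$, and put the last of them in $S$. Take $b_q=\lfloor a_q/2\rfloor$ elsewhere.

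Compared with \eqref{empty}, each point of $S$ gains $3(e+1)/2$, the next point loses $3(e-1)/2$, and three nodes disappear. These changes cancel. The other $p-1$ points give a connected component of $D_S$ which is a chain of $(-2)$-curves, of determinant $\pm p$. Taking these $g$ chains as $Y$ shows that $\tau_{min}$ exceeds \eqref{old} by at least $g$.

\medskip\noindent\textbf{Remark.} The hypothesis $p\ne2$ cannot be removed. For the ordinary cusp, $Y$ lies in two disjoint curves of self-intersections $-3$ and $-2$, so $\corank_kY\le1$. The rest of \eqref{value} is at most $2$, by Proposition \ref{lower} over $\mathbb C$. So every value is at most $3$. But for $p=2$, the Tjurina ideal of any $f\in y^2+(x,y)^3$ lies in $(x^2,y^2)$, so $\tau\ge4$.

\medskip
The application to $\mu/\tau$ needs an estimate on multiplicities. The origin is counted neither as a free point nor as a satellite point.

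\begin{lemma}\label{mult}
Let $C$ have multiplicity $n$, and let $P:=\sum(e_q-1)$, summed over the free points of $C$. Then $\mu\le n(n-1+P)$.
\end{lemma}

\begin{proof}
Let $\Sigma(q)$ consist of $q$ and the satellite points reached from $q$ through satellite points only. First let $q$ be satellite, with $e=e_q$. Let $I,J$ be the intersection numbers at $q$ of the strict transform with the two exceptional curves. We claim that $\sum_{q'\in\Sigma(q)}e_{q'}^2\le IJ$. The two satellite points on $E_q$ have numbers $(I-e,J_1)$ and $(J-e,J_2)$, with $J_1+J_2\le e$. By induction the sum is at most $e^2+e\max(I-e,J-e)\le IJ$.

Now let $q$ be free, with $e=e_q$, and let $I\le n$ be the intersection number with the exceptional curve through $q$. The satellite point on $E_q$ has numbers $I-e$ and $J\le e$. The multiplicities in $\Sigma(q)\setminus\{q\}$ add up to at least $I-e$. Hence
\[\sum_{q'\in\Sigma(q)}e_{q'}(e_{q'}-1)\le e(e-1)+(I-e)(e-1)\le n(e-1).\]
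Sum over the free points and use $\mu=\sum e_q(e_q-1)-r+1$.
\end{proof}

\begin{corollary}\label{ineq}
In every characteristic, every singular reduced plane curve germ satisfies
\[\mu-\tau\le\frac{(\sqrt\mu-1)^2}4,\qquad\text{that is,}\qquad4\tau-3\mu\ge2\sqrt\mu-1.\]
If the germ has multiplicity $n$ and is not a node, then $4\tau-3\mu\ge n+\mu/n-1$.
\end{corollary}

\begin{proof}
A node has $\mu=\tau=1$. Otherwise let $\K$ be the minimal resolution and take $S=\emptyset$. Then $a_o=n-1$, $a_q=e_q$ at free points, and $a_q=e_q+1$ at satellite points. The satellite multiplicities of a branch add up to its multiplicity minus one \cite[Lemma 1]{AABM}, so those of $C$ add up to $n-r$. It follows that $\mu=r-1+\sum a_q(a_q-1)$. Proposition \ref{lower} and \eqref{empty} now give
\[4\tau-3\mu\ge2n-3+P+\#\{q\in\K: a_q\text{ is even}\}.\]
At a last point $q$ of $\K$, the reduced total transform has an ordinary point of multiplicity $a_q+1\ge3$. If $a_q=2$, the last term above is positive. If $a_q\ge3$, taking $S=\{q\}$ and the best $b_q$ increases the value by $\lceil a_q/2\rceil-1\ge1$. In both cases, by Lemma \ref{mult},
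\[4\tau-3\mu\ge2n-2+P\ge n+\frac\mu n-1\ge2\sqrt\mu-1.\qedhere\]
\end{proof}

For even $n\ge4$, consider the complex branches with multiplicity sequence $n,2,\dots,2,1,1$, where $2$ occurs $n/2$ times. They have $\mu=n^2$, and \eqref{old} gives
\[\mu-\tau_{min}=\frac{n^2-2n}4=\Big\lfloor\frac{(\sqrt\mu-1)^2}4\Big\rfloor.\]
So the bound on the integer $\mu-\tau$ in Corollary \ref{ineq} is attained for infinitely many $\mu$.

\end{document}
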